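\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\A}{{\bf A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Alternating groups and finite morphisms onto projective space.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an irreducible complex projective variety of dimension $n\geq 1$ and let $H$ be an ample, globally generated line bundle on $X$. We prove that for every large $N$ there is a finite morphism $f\colon X\to\PP^n$, given by sections of $NH$, whose monodromy group is the alternating group $A_m$, $m=N^nH^n$. No birational modification of $X$ is needed. We also prove a conjecture of Brivio and Pirola: for every large $m$, the field $\C(X)$ is an extension of degree $m$ of a rational function field, with Galois closure of group $A_m$.
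\end{abstract}

\section{Introduction.}

Given a field extension $F\colon L$ of degree $m$ in characteristic zero, we write $M(F,L)\subset S_m$ for the Galois group of its normal closure. A generically finite dominant map $f\colon X\dashrightarrow Y$ of irreducible complex varieties has {\it monodromy group} $M(f)=M(\C(X),\C(Y))$, and the monodromy is {\it even} if $M(f)\subset A_m$. A general linear projection presents any projective variety $X$ of dimension $n$ as a finite cover of $\PP^n$ with symmetric monodromy. Our subject is the corresponding question for the alternating group, with $X$ given in advance.

For $n=1$ much is known. Magaard and V\"olklein showed that a general curve of genus $g\geq3$ has a function of degree $m$ with group $A_m$ exactly when $m\geq 2g+1$, see \cite{MV}. The functions of minimal degree with odd ramification are counted in \cite{FMNP}, and positive characteristic is treated in \cite{BW}. Artebani and Pirola obtained $A_m$ on every curve of genus $g>0$, for all $m\geq 12g+4$, see \cite{AP}.

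In higher dimension the closest result is that of Brivio and Pirola, see \cite{BP}. For a surface $S$ and any $m>16g+7$, where $g$ is the genus of a suitable pencil, they find a generically finite morphism of degree $m$ and group $A_m$ from a birational model of $S$ to a rational ruled surface. They conjecture that the resulting statement on function fields is true in every dimension. Their construction is birational in nature: the surface is blown up, and the map may contract curves. A theorem about finite morphisms is known in characteristic $p>0$, where Kedlaya uses $p$-th powers to obtain covers $X\to\PP^n$ which are \'etale outside a hyperplane, see \cite{Kedlaya}. Over $\C$ such covers have degree one.

Our main result gives a finite morphism from the variety itself onto projective space, in any dimension and with arbitrary singularities.

\begin{main}\label{T1}
Let $X$ be an irreducible complex projective variety of dimension $n\geq1$, let $H$ be an ample, globally generated line bundle on $X$, and put $d=H^n$. There is an integer $N_0$ such that, for every $N\geq N_0$, there exists a finite morphism
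$$f\colon X\to\PP^n,\qquad f^*O_{\PP^n}(1)\simeq NH,$$
of degree $m=dN^n$, with $M(f)=A_m$. If $N$ is odd, $f$ can be chosen with all ramification indices odd over the complement of one hyperplane.
\end{main}

Thus any $X\subset\PP^r$ has a Noether normalization with alternating group by forms of any given large degree. The degree of a finite morphism to $\PP^n$ is the self-intersection of an ample class, so in general rational maps are needed to reach all large integers $m$. Our second result is the conjecture of \cite{BP}.

\begin{main}\label{T2}
Let $F$ be a finitely generated extension of $\C$ of transcendence degree $n\geq1$. For every sufficiently large $m$ there is a subfield $L\simeq\C(x_1,\dots,x_n)$ of $F$ with $[F:L]=m$ and $M(F,L)=A_m$.
\end{main}

Unlike the bounds of \cite{AP} and \cite{BP}, the thresholds in these theorems are not explicit.

We outline the proof of Theorem \ref{T1}. The starting idea comes from \cite{Pirola}, \cite{AP} and \cite{BP}: a function whose differential is a square has even monodromy. So we would like the Jacobian of $n+1$ sections of $NH$ to be a square. For $n\geq2$ this is an overdetermined problem. In units of $dN^n/n!$, there are about $n+1$ parameters and $(1-2^{-n})(n+1)^n$ conditions.

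We first build one very special solution. We compose an arbitrary finite map $X\to\PP^n$ with an endomorphism $(s_0:\dots:s_n)$ which, as in \cite{Kedlaya}, sends the branch locus into a hyperplane, and whose Jacobian is a square up to a monomial. Its existence rests on a result about quadratic forms on graded modules, see section 3. Each $s_i$ is a power of a variable times a form of bounded degree. For this reason, if we keep $s_1,\dots,s_n$ and move $s_0$, the count is reversed, and the special solution lies in a family whose dimension has order $N^n$, see 4.2. Finally we restrict the family to a curve and show that it contains a map whose group is primitive and has an element of bounded support, see 5.1 and 5.2.

Theorem \ref{T2} has a short independent proof, given in 5.3. In 5.4 we apply Theorem \ref{T1} to varieties of Picard number one and to arbitrary ample line bundles.

\section{Preliminaries}

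\subsection{Monodromy}

The group $M(f)$ is also the group of permutations of a general fibre obtained by lifting loops, see \cite{Harris}. For a map $\phi\colon\Gamma\to\PP^1$ of smooth projective curves, $M(\phi)$ preserves a system of blocks of size $e$ if and only if $\phi=\psi\circ h$ for some map of curves $h$ of degree $e$.

We have $M(F,L)\subset A_m$ if and only if the discriminant of $F\colon L$ is a square in $L$. At a discrete valuation of $L$ of residue characteristic zero, the order of the discriminant is congruent modulo $2$ to $\sum(e_i-1)f_i$. Here $e_i$ and $f_i$ are the ramification indices and residue degrees of the valuations above it.

\begin{lem}\label{even}
Let $f\colon X^\circ\to\A^n$ be a finite surjective morphism from a smooth irreducible variety, with ramification divisor $\mathcal R$. If all coefficients of $f_*\mathcal R$ are even, then $f$ has even monodromy.
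\end{lem}
\begin{proof}
The discriminant has even order along every prime divisor of $\A^n$. By unique factorization it is a square.
\end{proof}

\begin{lem}\label{semi}
Let $\phi_0\colon\Gamma\to\PP^1$ be a map of degree $m$ from a smooth projective curve. If $\phi\colon\Gamma\to\PP^1$ has degree $m$ and is uniformly close enough to $\phi_0$, then $M(\phi_0)\subset M(\phi)$ for a suitable numbering of the sheets.
\end{lem}
\begin{proof}
Choose finitely many loops generating the fundamental group of the set of regular values of $\phi_0$. By compactness and the inverse function theorem, their lifts under $\phi_0$ deform to nearby lifts under $\phi$. So they induce the same permutations for the two maps.
\end{proof}

\subsection{Two classical results}

We use the following theorems of Jordan, see \cite[\S3.3]{DM}.

\begin{teo}\label{jordan}
Let $G\subset S_m$ be a primitive group.
\begin{enumerate}
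\item[(a)] If $G$ contains a cycle of prime length $p\leq m-3$, then $G\supset A_m$.
\item[(b)] For every $\sigma$ there is an integer $m(\sigma)$ with the following property. If $m>m(\sigma)$ and some nontrivial element of $G$ moves at most $\sigma$ points, then $G\supset A_m$.
\end{enumerate}
\end{teo}

We also need the theorem of Tsen and Lang, see \cite{Lang}.

\begin{teo}\label{tsen}
Over $\C(x_1,\dots,x_j)$, any $\rho$ quadratic forms in more than $2^j\rho$ variables have a nontrivial common zero.
\end{teo}

\subsection{Fibrations defined by local coordinates}

\begin{lem}\label{place}
Let $X$ be an irreducible variety and let $y_1,\dots,y_n\in\C(X)$ be local coordinates centred at a smooth point $p$. Put $K=\C(y_1/y_n,\dots,y_{n-1}/y_n)$. The order of vanishing at $p$ is a valuation of $\C(X)$, trivial on $K$, with residue field $K$. In particular $K$ is algebraically closed in $\C(X)$.
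\end{lem}
\begin{proof}
The functions $y_i/y_n$ restrict to affine coordinates on the exceptional divisor $\PP^{n-1}$ of the blow up of $p$. This gives the first assertion. The algebraic closure of $K$ in $\C(X)$ embeds over $K$ in the residue field, which gives the second.
\end{proof}

\subsection{Notations}

Varieties are reduced, and line bundles are written additively. A {\it form} is a homogeneous polynomial. We use variables $x_0,\dots,x_n$ and write $t=x_n$. A form $v$ is {\it monic} if $v(0,\dots,0,1)=1$. The constants implied by $O(\,\cdot\,)$ do not depend on $N$.

\section{Polynomials with odd ramification.}

The aim of this section is to find a form which is divisible by a given one, whose $t$-derivative is a square times a power of $t$, and which does not vanish at $(0,\dots,0,1)$. The first two requirements are quadratic equations on the square root. The third will make our maps finite, and it does not follow from a count of dimensions.

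\subsection{Monic isotropic forms}

Let $\Bbbk$ be an algebraically closed field of characteristic zero. Put $S=\Bbbk[x_0,\dots,x_{n-1}]$ and $\mathfrak m=(x_0,\dots,x_{n-1})$, and grade $S[t]$ by total degree. A monic form stays monic if we add to it a form of the same degree in $\mathfrak mS[t]$. We call a graded $S$-submodule $W\subset S[t]$ {\it large} if it contains monic forms of arbitrarily high degree.

\begin{lem}\label{kernel}
Let $W$ be large and let $\ell$ be a graded $S$-linear map from $W$ to a finitely generated graded $S$-module. Then $\ker\ell$ is large.
\end{lem}
\begin{proof}
Choose finitely many forms $w_i\in W$ whose images generate $\ell(W)$. If $w\in W$ is monic, of degree greater than all $\deg w_i$, then $\ell(w)=\sum a_i\ell(w_i)$ with $a_i\in\mathfrak m$ homogeneous of degree $\deg w-\deg w_i$. The form $w-\sum a_iw_i$ is monic and lies in $\ker\ell$.
\end{proof}

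The next proof combines Noetherian induction with diagonalization, as in \cite{Brauer}, and with the counting argument of Tsen and Lang.

\begin{prop}\label{isotropic}
Let $T$ be a finitely generated graded $S$-module and let $B\colon S[t]\times S[t]\to T$ be a symmetric $S$-bilinear map, sending forms of degrees $i$ and $j$ into $T_{i+j}$. Then every large submodule $W$ contains a large submodule $W'$ with $B(W',W')=0$.
\end{prop}
\begin{proof}
By Noetherian induction we may assume that $T\neq0$ and that the assertion holds for the reduction of $B$ modulo any nonzero graded submodule of $T$.

It is enough to find, in every large $W$, one monic form $w$ with $B(w,w)=0$. Indeed, suppose that finitely many such forms have been chosen. By Lemma \ref{kernel}, the forms in $W$ of higher degree which are orthogonal to them generate a large submodule, in which we choose the next one. The resulting sequence generates $W'$.

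\smallskip
{\it Step 1: reduction to a diagonal form.} Choose a homogeneous element $e\in T$ whose annihilator is a prime ideal $\mathfrak p$, and put $\bar S=S/\mathfrak p$. By the inductive hypothesis for $T/Se$, we may shrink $W$ so that
$$B(v,w)=\langle v,w\rangle\,e,\qquad \langle v,w\rangle\in\bar S,$$
for all $v,w\in W$. By Lemma \ref{kernel}, $W$ contains pairwise orthogonal monic forms $w_1,w_2,\dots$ of increasing degrees. Put $h_i=\langle w_i,w_i\rangle$. If some $h_i$ is zero we are done, so assume that none is. Then the Hilbert polynomial of $\bar S$ is nonzero, of degree at most $n-1$.

\smallskip
{\it Step 2: hyperbolic pairs.} Take any $2^n$ of the $w_i$ and consider the condition
$$\sum a_i^2h_i=0,\qquad a_i\in\bar S_{j-\deg w_i}.$$
It consists of $\dim\bar S_{2j-\deg e}$ homogeneous equations over $\Bbbk$ in $\sum\dim\bar S_{j-\deg w_i}$ unknowns. As $j\to\infty$, the ratio of these two numbers has a limit which is at most $1/2$. So for large $j$ there is a solution with some $a_{i_0}\neq0$. Lift the $a_i$ to forms in $S$ and put $u=\sum a_iw_i$ and $u'=2a_{i_0}w_{i_0}-u$. Since $\bar S$ is a domain,
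$$\langle u,u\rangle=\langle u',u'\rangle=0,\qquad \langle u,u'\rangle=2a_{i_0}^2h_{i_0}\neq0.$$

Using disjoint sets of the $w_i$, we obtain mutually orthogonal pairs $(u_\alpha,u'_\alpha)$ of this kind, indexed by the finitely many $\alpha\in{\bf N}^n$ with $|\alpha|=2n$. Multiply each $u'_\alpha$ by a homogeneous lift of $\prod_{\alpha'\neq\alpha}\langle u_{\alpha'},u'_{\alpha'}\rangle$. Then all the products $\langle u_\alpha,u'_\alpha\rangle$ are equal to a single element $h\neq0$. In particular $\deg u_\alpha+\deg u'_\alpha=c_0$ is independent of $\alpha$.

\smallskip
{\it Step 3: correction of an approximate solution.} Apply Lemma \ref{kernel} and the inductive hypothesis for $T/She$. We get monic forms $w\in W$ of arbitrarily high degree $j$, orthogonal to all $u_\alpha$ and $u'_\alpha$, such that
$$\langle w,w\rangle=gh,\qquad g\in S_{2j-c_0}.$$
Put $l=\lceil j/(2n)\rceil$. If $j$ is large, every monomial $x^\gamma\in S$ of degree $2j-c_0$ satisfies
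$$\sum_i\lfloor\gamma_i/l\rfloor>\frac{2j-c_0}{l}-n\geq 2n,$$
so it is divisible by $x^{l\alpha}$ for some $\alpha$ with $|\alpha|=2n$. As $x^{l\alpha}$ has degree at least $j$, it has a monomial divisor $a_\alpha$ of degree $j-\deg u_\alpha$. Hence $g=\sum a_\alpha a'_\alpha$ with $a'_\alpha\in S$ homogeneous of degree $j-\deg u'_\alpha$. For large $j$ all $a_\alpha,a'_\alpha$ lie in $\mathfrak m$. Then
$$w'=w+\sum_\alpha\left(a_\alpha u_\alpha-\tfrac12a'_\alpha u'_\alpha\right)$$
is a monic form in $W$, and $\langle w',w'\rangle=gh-\sum a_\alpha a'_\alpha h=0$.
\end{proof}

\subsection{Constructing polynomials with prescribed zeros}

\begin{prop}\label{poly}
Let $\Delta\in\C[x_0,\dots,x_{n-1},t]$ be a monic form of positive degree. There is an integer $c\geq1$ such that, for every sufficiently large integer $a$, there exist a monic form $r$ of degree $c$, a form $U$ of degree $2c$ and a point $\xi\in\PP^n$ with the following properties:
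\begin{enumerate}
\item[(i)] $\partial_t(t^aU)=t^{a-1}r^2$;
\item[(ii)] $\Delta$ divides $U$, and $U(0,\dots,0,1)\neq0$;
\item[(iii)] $U$ vanishes at $\xi$, while $x_0\,t\,r\,\Delta$ does not.
\end{enumerate}
\end{prop}
\begin{proof}
We first treat the exponent as a variable $\theta$. Let $\Bbbk$ be an algebraic closure of $\C(\theta)$, and let $I_\theta\colon S[t]\to S[t]$ be the $S$-linear map with $I_\theta(t^j)=t^j/(\theta+j)$. Since $\Delta$ is monic, $T=S[t]/(\Delta)$ is a finitely generated $S$-module. Apply Proposition \ref{isotropic} to $B(v,w)=I_\theta(vw)\bmod\Delta$. We find monic forms $v,w$, with $\deg v<\deg w=c$, such that
\begin{equation}\label{three}
\Delta\ \hbox{ divides }\ I_\theta(v^2),\ I_\theta(vw)\ \hbox{ and }\ I_\theta(w^2).
\end{equation}
The coefficients of $v$, of $w$ and of the three quotients, together with the elements $1/(\theta+j)$ for $0\leq j\leq2c$, generate a $\C[\theta]$-subalgebra of $\Bbbk$ of finite type. By Chevalley's theorem, all but finitely many specializations $\theta\mapsto a\in\C$ extend to this algebra. So for every large integer $a$ there are complex monic forms $v,w$, of the same degrees, satisfying (\ref{three}) with $\theta=a$.

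Let $\lambda$ be a new variable and put
$$r=w+\lambda x_0^{\,c-\deg v}v,\qquad U=I_a(r^2).$$
Properties (i) and (ii) hold for every value of $\lambda$, and the coefficient of $t^{2c}$ in $U$ is $1/(a+2c)$.

The polynomial $U$ has degree exactly $2$ in $\lambda$. Let $Q$ be an irreducible factor of $U$ in $\C[\lambda,x_0,\dots,x_{n-1},t]$ which involves $\lambda$. Its multiplicity $\nu$ is $1$ or $2$, and $Q$ does not divide $x_0t\Delta$. The leading coefficient of $U$ in $t$ is constant, so $Q$ involves $t$ and does not divide $\partial_tQ$. By (i), the multiplicity of $Q$ in $r^2$ is $\nu-1$. This number is even, so it is zero. Hence $Q$ has a zero at which $x_0tr\Delta\neq0$. This zero gives a value of $\lambda$ and a point $\xi$ satisfying (iii).
\end{proof}

\section{Main constructions.}

Throughout this section $X$, $H$ and $d$ are as in Theorem \ref{T1}, and $N$ is a large integer. We put
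$$m=dN^n,\qquad \delta=dN^{n-1},\qquad N-1=2k+\eps,\quad \eps\in\{0,1\}.$$
We assume that $\eps\delta$ is even. This fails only when $n=1$, $d$ is odd and $N$ is even. That case of Theorem \ref{T1} follows from the others on replacing $(H,N)$ by $(2H,N/2)$.

\subsection{Construction 1: a special finite map}

Let $R=\bigoplus_{j\geq0}R_j$, where $R_j=H^0(X,jH)$. For large $j$, $\dim R_j$ is a polynomial of degree $n$ in $j$. Choose $x_0,\dots,x_n\in R_1$ without common zeros. They define a finite morphism $\pi\colon X\to\PP^n$, and $R$ is a finite extension of $P=\C[x_0,\dots,x_n]$.

Let $\Delta\in P$ be a nonzero form of positive degree such that $\pi$ is \'etale over $\{\Delta\neq0\}$. Then $R[1/\Delta]$ is \'etale over $P[1/\Delta]$. So the derivations $\partial_i=\partial/\partial x_i$ extend uniquely to $R[1/\Delta]$; they have degree $-1$ and satisfy Euler's identity. After replacing $\Delta$ by a power and changing coordinates, we may assume that
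\begin{equation}\label{Delta}
\Delta\hbox{ is monic},\qquad \Delta\,\partial_iR\subset R\quad(0\leq i\leq n).
\end{equation}

Take $c$ from Proposition \ref{poly}. Neither $\deg\Delta$ nor $c$ depends on $N$. Put $a=N-2c$ and let $r,U,\xi$ be as in that proposition. Consider also the polynomial
$$g(y)=y^{N-2}\left(\frac{y^2}{N}-\frac{2y}{N-1}+\frac1{N-2}\right),\qquad g'(y)=y^{N-3}(y-1)^2.$$
Let $\rho$ be a root of the quadratic factor. Then $\rho\neq0$, and $\rho\neq1$ because $g(1)=\int_0^1g'>0$. By adding multiples of $x_0$ to $x_1,\dots,x_{n-1}$, we arrange that $x_i/x_0=\rho$ at $\xi$ for $1\leq i\leq n-1$. This change preserves (\ref{Delta}) and the conclusions of Proposition \ref{poly}. Define forms of degree $N$ by
$$s_0=x_0^N,\qquad s_i=x_0^N\,g(x_i/x_0)\quad(1\leq i\leq n-1),\qquad s_n=t^aU.$$
Put $\Sigma=\{s_1=\dots=s_n=0\}\subset X$ and $X^\circ=\{s_n\neq0\}\subset X$.

For $z\in R$, let $J(z)\in R[1/\Delta]$ be the Jacobian determinant of $z,s_1,\dots,s_n$ with respect to $x_0,\dots,x_n$. The matrix $(\partial_js_i)_{1\leq i,j\leq n}$ is triangular, so
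\begin{equation}\label{Jx0}
J(x_0)=\mu b^2,\qquad\hbox{where}\quad \mu=t^{a-1}\prod_{i=1}^{n-1}x_i^{N-3},\quad b=r\prod_{i=1}^{n-1}(x_i-x_0).
\end{equation}
The degree $c+n-1$ of $b$ is independent of $N$.

\begin{claim}\label{C1}
The sections $s_0,\dots,s_n$ have no common zero, and $\Sigma$ is finite. The map $\pi$ is \'etale on $X^\circ$, so $X^\circ$ is smooth. There is a smooth point $p$ of $X$ such that $s_1/s_0,\dots,s_n/s_0$ are local coordinates centred at $p$.
\end{claim}
\begin{proof}
At a common zero we would find successively $x_0=0$, $x_1=\dots=x_{n-1}=0$ and $t=0$. So there is none, and the projective set $\Sigma$ lies in the affine set $\{s_0\neq0\}$. The second assertion holds because $\Delta$ divides $s_n$. Finally, $s_1,\dots,s_n$ vanish at $\xi$, while $x_0$, $\Delta$ and $\mu b^2$ do not. So any $p\in\pi^{-1}(\xi)$ will do.
\end{proof}

For $z\in R_N$, contract the identity $dz\wedge ds_1\wedge\dots\wedge ds_n=J(z)\,dx_0\wedge\dots\wedge dx_n$ with the Euler vector field. We obtain
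\begin{equation}\label{wedge}
d\Big(\frac z{s_n}\Big)\wedge d\Big(\frac{s_1}{s_n}\Big)\wedge\dots\wedge d\Big(\frac{s_{n-1}}{s_n}\Big)=\pm\frac{J(z)}{Ns_n^{n+1}}\,\Theta,
\end{equation}
where $\Theta=\sum(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n$ vanishes nowhere on $X^\circ$.

\subsection{Construction 2: a large family of even maps}

We keep $s_1,\dots,s_n$ fixed and consider the equation
\begin{equation}\label{eq}
J(z)=x_0^\eps\,q^2\,J(x_0),\qquad z\in x_0^\eps R_{N-\eps},\quad q\in R_k.
\end{equation}
Since $J$ is a derivation, $(z_0,q_0)=(x_0^N/N,\,x_0^k)$ is a solution. Take an irreducible component of the set of solutions passing through $(z_0,q_0)$. Let $\mathcal Z$ be its open subset where $z$ has no zero on $\Sigma$. It contains $(z_0,q_0)$.

\begin{claim}\label{C2}
The closure of the image of $\mathcal Z$ in $R_k$ has codimension $O(N^{n-1})$.
\end{claim}
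\begin{proof}
For $1\leq i\leq n-1$, all partial derivatives of $s_i$ are divisible by $x_i^{N-3}$. All partial derivatives of $s_n$ are divisible by $t^{a-1}$. Expanding the determinant along its first row, we get $J=\mu\sum_jg_j\partial_j$, with forms $g_j\in P$ of degree $2\deg b$. By (\ref{Delta}), the operator $D=\Delta J/\mu$ maps $R_N$ to $R_{N+\tau}$, where
$$\tau=\deg\Delta+2\deg b-1$$
is independent of $N$. Equation (\ref{eq}) is equivalent to the equality $Dz=x_0^\eps\Delta b^2q^2$ in $R_{N+\tau}$. Hence
$$\dim\mathcal Z\geq\dim R_k+\dim R_{N-\eps}-\dim R_{N+\tau}=\dim R_k-O(N^{n-1}).$$

Each fibre of $\mathcal Z\to R_k$ lies in a translate of the kernel of $J$ on $R_N$. Let $z$ be in this kernel. By (\ref{wedge}), $z/s_n$ is algebraic over $K=\C(s_1/s_n,\dots,s_{n-1}/s_n)$. By Claim \ref{C1} and Lemma \ref{place}, it belongs to $K$. Thus $z/s_0$ is homogeneous of degree one in the local coordinates $s_i/s_0$ at $p$. Being regular at $p$, it is linear in them. So $z$ is a linear combination of $s_1,\dots,s_n$, and the fibres have dimension at most $n$.
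\end{proof}

\begin{claim}\label{C3}
For $(z,q)\in\mathcal Z$, the map $f_z=(z:s_1:\dots:s_n)\colon X\to\PP^n$ is a finite morphism of degree $m$ with even monodromy. If $N$ is odd, all its ramification indices on $X^\circ$ are odd.
\end{claim}
\begin{proof}
The sections have no common zero and $H$ is ample, so $f_z$ is finite of degree $(NH)^n=m$. It restricts to a finite map $X^\circ\to\A^n$. Since $t$ has no zero on $X^\circ$, formulas (\ref{Jx0}), (\ref{wedge}) and (\ref{eq}) show that the ramification divisor $\mathcal R$ of this map is the divisor of
\begin{equation}\label{ram}
x_0^\eps\,(x_1\cdots x_{n-1})^{N-3}\,(bq)^2.
\end{equation}
If $N$ is odd, this is a square. Then all ramification indices are odd and Lemma \ref{even} applies.

If $N$ is even, then $\mathcal R\equiv\sum_{i=0}^{n-1}{\rm div}(x_i)$ modulo $2$. Now $x_0$ divides $z$, and $x_i$ divides $s_i$ for $i\geq1$. So $f_z$ maps ${\rm div}(x_i)$ into the $i$-th coordinate hyperplane. By the projection formula, $f_{z*}{\rm div}(x_i)$ is that hyperplane with multiplicity $H\cdot(NH)^{n-1}=\delta$. As $\delta$ is even, Lemma \ref{even} applies again.
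\end{proof}

\subsection{Construction 3: restriction to a curve}

Let $C$ be a general fibre of the morphism
$$(s_1/s_n,\dots,s_{n-1}/s_n)\colon X^\circ\to\A^{n-1},$$
so that $C=X^\circ$ when $n=1$. It is given by equations $s_i=\gamma_is_n$, with all $\gamma_i\neq0$. The morphism is smooth along $C$ by generic smoothness, and $C$ is irreducible by Lemma \ref{place}. Let $\Gamma$ be the smooth projective curve containing $C$, with its natural map to $X$. For $(z,q)\in\mathcal Z$ put
$$\phi_z=z/s_n\colon\Gamma\to\PP^1,\qquad \phi_0=\phi_{z_0}.$$
The curve does not depend on $z$, and $\phi_z^{-1}(\infty)=\Gamma\setminus C$.

\begin{claim}\label{C4}
For every $(z,q)\in\mathcal Z$ the following properties hold.
\begin{enumerate}
\item[(i)] The map $\phi_z$ has degree $m$ and has a simple pole. The degree of $H$ on $\Gamma$ is $\delta$.
\item[(ii)] On $C$, the ramification divisor of $\phi_z$ is the divisor of $x_0^\eps(bq)^2$. Moreover $d\phi_z=(q/x_0^k)^2\,d\phi_0$.
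\item[(iii)] $M(\phi_z)\subset M(f_z)$.
\item[(iv)] No nonzero form in $P$ of degree less than $N$ vanishes on $C$.
\end{enumerate}
\end{claim}
\begin{proof}
The map $f_z\colon X^\circ\to\A^n$ is finite and flat, and $C$ is the scheme-theoretic preimage of a line. So $\deg\phi_z=m$. The sections $z$ and $s_n$ have no common zero on $\Gamma$, so $NH$ has degree $m$ on $\Gamma$. In the local coordinates at $p$, the equations of $C$ define a line with parameter $s_n/s_0$. As $z(p)\neq0$, this branch gives a simple pole. This proves (i).

The functions $s_i/s_n$, $1\leq i\leq n-1$, have independent differentials along $C$. So the ramification divisor of $\phi_z$ on $C$ is the restriction of that of $f_z$. Since $x_1,\dots,x_{n-1}$ have no zero on $C$, the first part of (ii) follows from (\ref{ram}). The second follows from (\ref{wedge}) and (\ref{eq}). We also see that a loop in the line which avoids the branch points of $\phi_z$ avoids the branch locus of $f_z$. This gives (iii).

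For (iv), let $C_0\subset\PP^n$ be the scheme defined by the $n-1$ forms $s_i-\gamma_is_n$. It meets $\{s_n=0\}$ in a finite set, and $C$ is an \'etale cover of the remaining part. So $C_0$ is a generically reduced complete intersection curve, in which $\pi(C)$ is dense. By the unmixedness theorem, the forms $s_i-\gamma_is_n$ generate a radical ideal. This is the ideal of $\pi(C)$, and its generators have degree $N$.
\end{proof}

\section{The main results.}

\subsection{Technical lemma}

We bound the size of two kinds of exceptional functions on a curve. Counting branch points to find a permutation of small support is an idea used in \cite{AP}.

\begin{lem}\label{tech}
Let $\Gamma$ be a smooth projective curve and $\omega\neq0$ a rational differential on it. Let $V'\subset V\subset\C(\Gamma)$ be finite dimensional vector spaces such that the functions $y$ with $yV'\subset V$ generate the field $\C(\Gamma)$. Fix positive integers $m,\beta,e_0$. Let $\mathcal B$ be the set of $u\in V$ such that $u^2\omega=d\phi$ for some function $\phi$ of degree $m$ satisfying one of these conditions:
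\begin{enumerate}
\item[(a)] $\phi$ has at most $\beta$ branch points;
\item[(b)] $\phi=\psi\circ h$ for a map of curves $h\colon\Gamma\to\Gamma'$ with $2\leq\deg h\leq e_0$.
\end{enumerate}
Then $\mathcal B$ lies in a countable union of closed subvarieties of $V$ of dimension at most
$$\max\left\{\beta+3,\ \dim V-\tfrac12\dim V'+2e_0+1\right\}.$$
\end{lem}
\begin{proof}
There are finitely many isomorphism classes of covers of $\PP^1$ of degree $m$ with a given branch set, and $\dim{\rm Aut}(\Gamma)\leq3$. So the functions in (a) form a constructible set of dimension at most $\beta+3$. Each of them determines $u$ up to sign.

For (b), first fix a proper subfield $E=\C(\Gamma')$ of $\C(\Gamma)$. Let $V_E$ be the set of nonzero $u\in V$ with $u^2\omega\in dE$. If $u,u'\in V_E$, then $(u/u')^2$ is a ratio of two differentials of $E$, so it lies in $E$. The elements of order two in $\C(\Gamma)^*/E^*$ correspond to quadratic subextensions of $\C(\Gamma)\colon E$, and these are finite in number. Hence $V_E$ lies in finitely many vector spaces of the form $V\cap uE$.

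Choose $y\notin E$ with $yV'\subset V$. A nonzero function $v$ cannot have both $v$ and $yv$ in $uE$. So the linear map
$$V'\to\big(V/(V\cap uE)\big)^{\oplus2},\qquad v\mapsto(v,yv),$$
is injective. It follows that
\begin{equation}\label{VE}
\dim\overline{V_E}\leq\dim V-\tfrac12\dim V'.
\end{equation}

Now let $E$ vary. If $\Gamma'$ has positive genus, it embeds in its Jacobian. Then $h(x)=h(x')$ if and only if the class of $x-x'$ lies in the kernel of $h_*\colon{\rm Jac}(\Gamma)\to{\rm Jac}(\Gamma')$. So this kernel determines $E$. An abelian variety has countably many algebraic subgroups, so there are countably many such $E$.

If $\Gamma'=\PP^1$, then $h$ is a function of degree $e\leq e_0$. It is determined up to a scalar by its zeros and poles, so it varies in a variety of dimension at most $2e+1$. The pairs $(h,u)$ such that $u^2\omega=d(\psi\circ h)$ for some $\psi$ of degree $m/e$ form a constructible set. Its fibre over each $h$ satisfies the bound (\ref{VE}). Projecting to $V$ gives the result.
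\end{proof}

\subsection{Proof of Theorem \ref{T1}.}

We use the constructions of section 4. By Claims \ref{C3} and \ref{C4}(iii), it suffices to find $(z,q)\in\mathcal Z$ with $M(\phi_z)\supset A_m$. Put
$$e_0=2\delta\deg b=O(N^{n-1}).$$

{\it Step 1: the blocks of $M(\phi_0)$ are small.} Suppose that $\phi_0=\psi\circ h$ with $\deg\psi\geq2$. We show that $\deg h\leq e_0$. If $\psi$ were unramified over $\C^*$, it would be totally ramified over $\infty$, and $\phi_0$ would have no simple pole. So $\psi$ has a ramification point $y$ over $\C^*$. The ramification divisor of $\phi_0$ over $\C^*$ then contains $h^*y$, which has degree $\deg h$. On the other hand $x_0$ has no zero on $\phi_0^{-1}(\C^*)$. By Claim \ref{C4}(ii), that ramification divisor is therefore contained in the divisor of $b^2$ on $\Gamma$, which has degree $e_0$.

\smallskip
{\it Step 2: choice of $z$.} Fix $j_0$, independent of $N$, such that $j_0H$ is very ample. Define
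$$V=\{(q/x_0^k)|_\Gamma: q\in R_k\},\qquad V'=\{(q/x_0^{k-j_0})|_\Gamma: q\in R_{k-j_0}\}.$$
Then $V'\subset V$. The functions $y=(w/x_0^{j_0})|_\Gamma$, for $w\in R_{j_0}$, generate $\C(\Gamma)$ and satisfy $yV'\subset V$. By Claim \ref{C4}(iv),
\begin{equation}\label{big}
\dim V'\geq\binom{k-j_0+n}{n}\geq\eta\,m
\end{equation}
for all large $N$, where $\eta=1/(2^{n+1}n!\,d)$.

Apply Lemma \ref{tech} with $\omega=d\phi_0$ and $\beta=\lfloor\frac12\dim V'\rfloor$. The set $\mathcal B$ lies in a countable union of closed subvarieties of $V$ of codimension at least $\frac12\eta m-2e_0-3$. This number has order $N^n$.

Consider the morphism $\mathcal Z\to V$, $(z,q)\mapsto(q/x_0^k)|_\Gamma$. The linear map $R_k\to V$ is onto. So, by Claim \ref{C2}, the closure of the image of $\mathcal Z$ has codimension $O(N^{n-1})$ in $V$. For large $N$, the preimage of $\mathcal B$ therefore lies in a countable union of proper closed subsets of the irreducible variety $\mathcal Z$. By Baire's theorem its complement is dense in the Euclidean topology. We choose $(z,q)$ in this complement, so close to $(z_0,q_0)$ that Lemma \ref{semi} gives
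$$M(\phi_0)\subset M(\phi_z).$$
By Claim \ref{C4}(ii), $\phi_z$ satisfies neither (a) nor (b) of Lemma \ref{tech}.

\smallskip
{\it Step 3: $M(\phi_z)$ is primitive.} A system of blocks of size $e$, with $1<e<m$, would also be preserved by $M(\phi_0)$. Step 1 would give $e\leq e_0$, and then $\phi_z$ would satisfy (b).

\smallskip
{\it Step 4: $M(\phi_z)$ has an element of bounded support.} The ramification divisor of $\phi_z$ has degree less than $m$ over $\infty$. On $C$ it has degree at most $(N-1)\delta+e_0$, by Claim \ref{C4}. So its total degree is at most $3m$ for large $N$. Since (a) fails, (\ref{big}) shows that $\phi_z$ has more than $\frac12\eta m$ branch points. Over one of them the ramification divisor has degree at most $6/\eta$. The local monodromy at that point is nontrivial and moves at most $12/\eta$ sheets.

\smallskip
The number $12/\eta$ does not depend on $N$. So Theorem \ref{jordan}(b) gives $M(\phi_z)\supset A_m$ for all large $N$, and hence $M(f_z)=A_m$. The assertion about odd $N$ is contained in Claim \ref{C3}. \qed

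\subsection{Proof of Theorem \ref{T2}.}

As in \cite{BP}, we regard $F$ as the function field of a curve over a smaller field, and we solve quadratic equations over that field. As in \cite{AP}, our functions will have two or three poles.

On an affine model of $F$, choose three smooth points and regular functions $y_1,\dots,y_n$ which are local coordinates centred at each of them. Put $K=\C(y_1/y_n,\dots,y_{n-1}/y_n)$. By Lemma \ref{place}, $F$ is the function field of a smooth, projective, geometrically irreducible curve $Y$ over $K$ with three distinct $K$-points $p_1,p_2,p_3$.

Call $m$ {\it bad} if the conclusion of the theorem fails for $m$. Suppose that there are infinitely many bad integers. We keep an infinite set of them of the same parity, and put $\nu=2$ if they are even, $\nu=3$ if they are odd. Let $A$ be the coordinate ring of $Y\setminus\{p_1,\dots,p_\nu\}$. By Riemann--Roch there is $\omega\in\Omega_{A/K}$ with a double pole at each of $p_1,\dots,p_\nu$. Let $I\subset A$ be the ideal of the zeros of $\omega$. Both $A/I$ and the de Rham group $\Omega_{A/K}/dA$ have finite dimension over $K$. So
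$$\rho=\dim_K\Omega_{A/K}/dI<\infty.$$

By the prime number theorem, each large $m$ of the given parity can be written as
$$m=m_1+\dots+m_\nu,$$
where $m_1$ is a prime with $m/2<m_1<3m/4$, and all $m_i$ are odd and greater than $m/10$. By Riemann--Roch there is $q_m\in A$ with a pole of order exactly $(m_i-1)/2$ at $p_i$, for $1\leq i\leq\nu$.

Choose $2^{n-1}\rho+1$ large bad integers, each at least ten times the preceding one. By Theorem \ref{tsen}, some nontrivial $K$-linear combination $q$ of the corresponding functions $q_m$ satisfies
$$q^2\omega=d\phi,\qquad\phi\in I.$$
Let $m$ be the largest index which occurs in $q$. At each $p_i$ the pole orders of the chosen functions increase strictly, so $q$ has the same pole orders as $q_m$. Therefore $\phi$ has polar divisor $\sum m_ip_i$. The field $L=K(\phi)$ is purely transcendental over $\C$, and $[F:L]=m$.

Represent the discriminant of $F\colon L$, modulo squares, by a squarefree polynomial $\mathfrak d\in K[\phi]$. All zeros of $\omega$ lie over $\phi=0$. So over any other point of $\A^1_K$ the differential $d\phi$ has even orders, and the ramification indices are odd. Hence $\mathfrak d=\gamma$ or $\mathfrak d=\gamma\phi$, with $\gamma\in K^*$.

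The completion of $F$ at $p_i$ is a totally ramified extension of $K((1/\phi))$ of degree $m_i$. It is cyclic, because $K$ contains $\C$. So a decomposition group at infinity has odd order, and $\mathfrak d$ is a square in $K((1/\phi))$. This forces $\mathfrak d=\gamma$ with $\gamma$ a square in $K$. Thus $M(F,L)\subset A_m$.

A generator of the inertia group at infinity has cycle type $(m_1,\dots,m_\nu)$, so one of its powers is an $m_1$-cycle. A transitive group containing a cycle of prime length greater than $m/2$ is primitive. By Theorem \ref{jordan}(a), $M(F,L)=A_m$. So $m$ is not bad, a contradiction. \qed

\medskip\noindent
{\bf Remark:} The constant $\gamma$ has to be controlled, since even monodromy on the fibres does not suffice. For example, if $\phi=(u^3+3xu)/(3u^2+x)$, the extension $\C(x,u)\colon\C(x,\phi)$ has discriminant $-108\,x(\phi^2-x)^2$. Its group is $S_3$, although the group is $A_3$ for each fixed $x\neq0$. So Lemma 5.1.1 of the arXiv version of \cite{BP} requires the additional hypothesis that the branch locus contains no fibre. We have not used that lemma.

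\subsection{Picard number one and ample line bundles.}

For many varieties, Theorem \ref{T1} reaches almost every degree that a finite morphism can have.

\begin{cor}
Let $X$ be an irreducible complex projective variety of dimension $n\geq1$. Assume that its group of line bundles modulo numerical equivalence is generated by an ample, globally generated $H$. Then, with finitely many exceptions, every integer $m$ which is the degree of a finite morphism $X\to\PP^n$ is the degree of one with monodromy $A_m$.
\end{cor}
\begin{proof}
The degree of any finite morphism $X\to\PP^n$ has the form $N^nH^n$.
\end{proof}

This applies to smooth complete intersections of dimension at least three. It also applies to $\PP^n$ itself, which therefore has endomorphisms with alternating monodromy given by forms of any large degree.

\begin{cor}
Let $H$ be any ample line bundle on an irreducible complex projective variety $X$ of dimension $n\geq1$. The integers $N$ for which sections of $NH$ define a finite morphism $X\to\PP^n$ with alternating monodromy form a set of natural density one.
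\end{cor}
\begin{proof}
The bundle $lH$ is globally generated for every large prime $l$. By Theorem \ref{T1}, the set contains all large multiples of each such $l$. So the upper density of its complement is at most $\prod(1-1/l)$, for any finite set of these primes. These products are arbitrarily small.
\end{proof}

We do not know whether the complement of this set is always finite when $H$ is not globally generated.

\end{document}
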